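\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{globaltheorem}{Theorem}
\renewcommand{\theglobaltheorem}{\Alph{globaltheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}

\title{Stable cohomology of the Lie algebras $L_k(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
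\maketitle

\begin{abstract}
We compute the cohomology of the Lie algebra of formal vector fields in $n$ variables with vanishing $k$-jet, for every $k\geq 1$, in all degrees $q\leq 2n/3$.
We deduce a product formula for its character and a minimal presentation of the Lie algebra for all $n\geq 3$.
\end{abstract}

\section*{Introduction}

Let $L_k(n)$ be the Lie algebra of formal vector fields on $\C^n$ whose $k$-jet vanishes at the origin.
These are the congruence subalgebras of formal geometry.
The problem of finding their continuous cohomology is as old as Gelfand--Fuks theory.
In his 1970 congress address, Gelfand conjectured that it is finite-dimensional in each degree \cite{Gelfand}.

On the line the answer is Goncharova's theorem \cite{Goncharova,FuksBook}, which gives
\[
\dim H^q(L_k(1))=\binom{q+k-1}{k-1}+\binom{q+k-2}{k-1}, \qquad q\geq 1 .
\]
In several variables much less is known.
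Gelfand's conjecture was proved only recently, by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}.
Their argument rests on a noetherian property and does not identify the cohomology.

The explicit results in several variables concern $k=1$.
Grade vector fields by \textit{weight}, the degree of the coefficients minus one.
The stability theorem of Fuchs \cite{Fuchs} states that, for fixed $q\neq w$ and large $n$, the space $H^q(L_1(n))$ has no component of weight $w$; see also \cite{FF}.
Dotsenko \cite{Dotsenko} has extended the method to derivations of free algebras over any operad.
His theorem expresses the limit $n\to\infty$, one weight at a time, through a complex of trees and wheels.
To our knowledge, the cohomology of $L_k(n)$ for $k\geq 2$ has not been computed even in this limit.

We compute it for all $k$, in a range which depends neither on $k$ nor on the weight.
The quotient $L_k/L_{2k}$ is abelian, and the bracket induces a map
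\[
\beta\colon \wedge^2 (L_k/L_{2k})\to L_{2k}/L_{3k} .
\]
Consider the finite-dimensional quadratic algebra
\[
R_k(n)= \wedge^\bullet (L_k/L_{2k})^*\big/ (\operatorname{im}\beta^*) .
\]
There is a natural $GL_n$-equivariant algebra homomorphism $R_k(n)\to H^\bullet(L_k(n))$.

\begin{globaltheorem}\label{thm:A}
Let $k\geq 1$. The map
\[
R_k^q(n)\to H^q(L_k(n))
\]
is an isomorphism whenever $n\geq 3q/2$.
\end{globaltheorem}

Thus in this range every class is a polynomial in classes of degree one, and its weight lies between $kq$ and $(2k-1)q$.
For $k=1$ we recover the theorem of Fuchs with an explicit bound.
A linear bound on $n$ is necessary: we show in proposition \ref{prop:sharp} that the map is never surjective when $n=q$.
The bound in theorem \ref{thm:A} is therefore optimal for $q=1,2$.
We do not decide the cases $q<n<3q/2$.

For $k\geq 2$ a single weight can occur in several cohomological degrees, so the usual Euler characteristic does not determine the Betti numbers.
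Our second result separates the degrees.
Give the vector field $z^\alpha\partial_i$ the torus character $x^\alpha/x_i$.

\begin{globaltheorem}\label{thm:B}
If $n\geq 3q/2$, the character of the $GL_n$-module $H^q(L_k(n))^*$ is the coefficient of $(-t)^q$ in
\[
\prod_{i=1}^n\ \prod_{|\alpha|>k}\left(1-t^{\lfloor (|\alpha|-1)/k\rfloor}\,\frac{x^\alpha}{x_i}\right).
\]
\end{globaltheorem}

The proof has a stable part and an unstable part.
In section \ref{s:graphs} we compute the relevant complexes of trees and wheels.
In section \ref{s:cohomology} we pass to finite $n$.
There we remove one connected piece from a graph, view the remainder as a family of cochain complexes in fewer variables, and bound the codimension of the locus where the family degenerates.
We deduce both theorems, and the presentation of $L_k(n)$, in section \ref{s:char}.

\section{The Lie algebras $L_k$}\label{s:Lk}

In this section we fix notation and introduce the grading used in all later arguments.
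We then exhibit a class which shows that theorem \ref{thm:A} needs a bound on $n$.
The integer $k\geq 1$ is fixed throughout the paper.

\subsection{Weight and level}

Let $V=\C^n$, with basis $e_1,\ldots,e_n$ and dual coordinates $z_1,\ldots,z_n$.
The vector fields of weight $a$ form the space $W_a=S^{a+1}V^*\otimes V$, and
\[
L_k=L_k(n)=\prod_{a\geq k}W_a .
\]
Cohomology always means continuous cohomology with trivial coefficients.
Homology means homology of the polynomial subalgebra $L_k^{poly}=\bigoplus_{a\geq k}W_a$.
The two are dual in each weight.

\begin{definition}
The \textit{level} of a weight $a$ is $\lev(a)=\lfloor a/k\rfloor$.
A pair of weights $a,b$ is \textit{tight} if $\lev(a+b)=\lev(a)+\lev(b)$.
\end{definition}

If the pair is not tight, then $\lev(a+b)=\lev(a)+\lev(b)+1$.
The fields of level $s$ form a copy of $L_{sk}/L_{(s+1)k}$.

\subsection{Gelfand--Fuks cochains}

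For $x_1,\ldots,x_j\in V$ and $y\in V^*$, with $j>k$, define a linear functional on $L_k$ by
\[
(x_1\cdots x_j\,|\,y)\colon\ \xi\mapsto \langle y,\partial_{x_1}\cdots\partial_{x_j}\xi\,(0)\rangle .
\]
It has weight $j-1$ and level $\lev(j-1)$.
The complex $C^\bullet(L_k)$ is the exterior algebra on the span of these functionals.
With the convention $d\varphi(\xi,\xi')=\varphi([\xi,\xi'])$, the Leibniz rule gives
\begin{equation}\label{eq:CE}
d(x_1\cdots x_j\,|\,y)=\sum_{I}\sum_{i=1}^n (x_I\,|\,z_i)\,(e_i\,x_{I^c}\,|\,y).
\end{equation}
Here $I$ runs over the subsets of $\{1,\ldots,j\}$ with $|I|>k$ and $|I^c|\geq k$.

Extend the level additively to products.
A cochain of degree $q$ then has level at least $q$, and the cochains of degree and level $q$ form $\wedge^q(L_k/L_{2k})^*$.
We have
\begin{equation}\label{eq:d01}
d=d_0+d_1 ,
\end{equation}
where $d_0$ collects the terms of \eqref{eq:CE} whose two weights are tight.
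The operator $d_0$ preserves the level and $d_1$ lowers it by one.
In particular $d_0^2=0$.

Generators of level one are closed.
On generators of level two, $d=d_0=\beta^*$.
This defines the homomorphism $R_k(n)\to H^\bullet(L_k)$ of the introduction.
It also shows that $R_k^q(n)$ is the $d_0$-cohomology in degree $q$ and level $q$.

\subsection{A class in degree $n$}

\begin{proposition}\label{prop:sharp}
For all $k,n\geq 1$ the map $R^n_k(n)\to H^n(L_k(n))$ is not surjective.
\end{proposition}

\begin{proof}
For $n=1$ put $c=z_1^{2k+1}\partial_1$. For $n\geq 2$ put
\[
c=z_1^{2k+1}\partial_2\wedge z_1^{k+1}\partial_2\wedge z_1^{k+1}\partial_3\wedge\cdots\wedge z_1^{k+1}\partial_n .
\]
The factors commute, so $c$ is an $n$-cycle of weight $(n+1)k$.
Its first factor lies in $L_{2k}$, so every element of $R_k^n(n)$ vanishes on it.
It remains to see that $c$ is not a boundary.

An $(n+1)$-chain of weight $(n+1)k$ lies in $\wedge^{n+1}W_k$, which is zero for $n=1$.
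For $n\geq 2$, grade by total degree in $z_2,\ldots,z_n$, with $\partial_2,\ldots,\partial_n$ in degree $-1$.
Then $c$ has degree $-n$, and every monomial field has degree at least $-1$.
A monomial $(n+1)$-chain of degree $-n$ therefore has at least $n$ factors of degree $-1$.
But $W_k$ contains only $n-1$ such monomials, namely $z_1^{k+1}\partial_i$ for $i\geq 2$.
So there is no such chain.
\end{proof}

\section{Universal graph complexes}\label{s:graphs}

Formula \eqref{eq:CE} splits a vertex in two and puts the identity tensor on the new edge.
If we keep the edge instead, we obtain complexes which do not involve $n$.
They are dual to the wheeled bar construction \cite{MMS,Dotsenko} of the operad that governs $d_0$.
We first show that their cohomology lies where degree equals level.
We then use them to build a model for cochains in finite dimension.

\subsection{Trees and wheels}

A \textit{graph} has finitely many vertices.
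Each vertex has one output and an unordered set of at least $k+1$ inputs.
An edge joins an output to an input, possibly of the same vertex, and each output or input lies on at most one edge.
The remaining inputs are \textit{leaves} and the remaining outputs are \textit{roots}.
A nonempty connected graph is either a \textit{tree}, with one root, or a \textit{wheel}, with one directed cycle and no root.
In both cases it has a leaf.

A vertex with $j$ inputs has weight $j-1$ and level $\lev(j-1)$.
The level of a graph is the sum of the levels of its vertices.
There are finitely many graphs of each level.
Each vertex has cohomological degree one, and all signs follow the Koszul rule.

To \textit{split} a vertex $v$, choose a subset $I$ of its inputs and replace $v$ by $v'v''$.
The vertex $v'$ takes the inputs in $I$.
The vertex $v''$ takes the other inputs, a new edge from $v'$, and the output of $v$.
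Let $d_{\mathrm v}$ be the sum over all splittings in which the weights of $v'$ and $v''$ are at least $k$ and form a tight pair.

In $d_{\mathrm v}^2$, each replacement of $v$ by a tree with three vertices occurs twice, with opposite signs.
Either occurrence is allowed exactly when the three levels add up to the level of $v$.
Splittings of distinct vertices anticommute.
Hence $d_{\mathrm v}^2=0$.

Write $\cT_\ell(j)$ and $\cW_\ell(j)$ for the complexes of trees and of wheels of level $\ell$ with leaves labeled $1,\ldots,j$.
They are complexes of representations of the symmetric group $S_j$.

\begin{theorem}\label{thm:stable}
The cohomology of $\cT_\ell(j)$ and of $\cW_\ell(j)$ is concentrated in degree $\ell$.
Each of its irreducible constituents is a direct summand of $(\C^\ell)^{\otimes j}$.
\end{theorem}

\subsection{A Koszul algebra}

Fix a finite ordered set of commuting variables.
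Let $A=\C\oplus\bar A$, where $\bar A$ is spanned by the monomials of degree at least $k$.
The level of a monomial is the level of its degree.
The product of two monomials of $\bar A$ is the usual one if their degrees are tight, and zero otherwise.
This is a commutative algebra graded by level.

Adjoin one more variable $\zeta$, larger than the others, and form the corresponding algebra $A'$.
Let $M\subset A'$ be the span of the monomials of degree exactly one in $\zeta$.
It is a graded $A$-module.

\begin{lemma}\label{lem:koszul}
The space $\Tor^A_s(\C,\C)$ is concentrated in level $s$.
The space $\Tor_s^A(\C,M)$ is concentrated in level $s+1$.
\end{lemma}

\begin{proof}
We use Priddy's filtration argument \cite{Priddy}.
Call a monomial of level one a \textit{block}.
Order blocks first by degree, and then lexicographically as weakly increasing words.

Write a monomial of level $m$ as a weakly increasing word, and cut off $m-1$ blocks of degree $k$ from the left.
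What remains is a block.
We call the resulting sequence of $m$ blocks the \textit{normal form} of the monomial.
Call a pair of blocks $(b,b')$ \textit{admissible} if $b$ has degree $k$ and no variable of $b$ exceeds any variable of $b'$.
A sequence of blocks is a normal form exactly when all its consecutive pairs are admissible.

The normal form is the lexicographically smallest factorization of the monomial into $m$ blocks.
Indeed, for $m\geq 2$ its first term is the smallest block dividing the monomial, and the claim follows by induction.

The reduced bar complex computing $\Tor^A(\C,\C)$ has a basis of symbols $[a_1|\cdots|a_s]$, with each $a_i$ a monomial.
Assign to such a symbol the concatenation of the normal forms of $a_1,\ldots,a_s$, and filter each level lexicographically by this sequence of blocks.
Removing a bar at an admissible pair preserves the sequence.
Removing any other bar gives zero or a smaller sequence.

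The associated graded complex is thus a direct sum over sequences $(b_1,\ldots,b_m)$.
In a summand there is a bar at every inadmissible pair, and a bar may or may not be present at each admissible pair.
The summand is a shifted tensor product of acyclic two-term complexes, one for each admissible pair.
It has homology only if there is no admissible pair, and then $s=m$.

For $\Tor^A(\C,M)$ use the symbols $[a_1|\cdots|a_s|a]$, with $a$ a monomial of $M$.
Since $\zeta$ is the largest variable, it lies in the last block of the normal form of $a$.
The same argument applies to the sequences in which $\zeta$ occurs once, in the last block.
Homology occurs only when $s+1=m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:stable}]
We work with the dual complexes.
Their differential contracts edges which join distinct vertices with tight weights.
We show by induction on $j$ that homology occurs only where degree equals level.

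The \textit{spine} of a connected graph consists of the vertices reached by starting at leaf $1$ and following outputs.
A \textit{side input} is an input of a spine vertex which is neither leaf $1$ nor the end of an edge from a spine vertex.
Each side input carries a branch, which is a single leaf or a tree.
The leaf sets of the branches form a partition $\Pi$ of $\{2,\ldots,j\}$.

Contracting an edge of the spine, or an edge inside a branch, preserves $\Pi$.
Contracting the edge which attaches a branch to the spine strictly refines $\Pi$.
Filter by the number of parts of $\Pi$.
The graded summand for $\Pi$ is the tensor product of a complex of spines with one tree complex for each part of size greater than one.
By induction it is enough to treat the complex of spines.

Take one variable for each part of $\Pi$, and record the side inputs of a spine vertex as a monomial.
For trees, the complex of spines is the multilinear part of the reduced bar complex of $A$.
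Lemma \ref{lem:koszul} finishes this case.

For wheels, the spine consists of $s\geq 0$ vertices leading to the cycle, a junction vertex on the cycle, and $t\geq 0$ further vertices on the cycle.
The junction has two inputs which are not side inputs, and we record the one on the cycle by $\zeta$.
The complex of spines is then the multilinear part of
\[
\bigoplus_{s,t\geq 0}\bar A^{\otimes s}\otimes M\otimes \bar A^{\otimes t},
\]
with the displayed summand in degree $s+t+1$.

Filter by $t$. The first page is $\Tor^A_s(\C,M)\otimes\bar A^{\otimes t}$.
The two edges of the cycle at the junction act through multiplication by elements of $\bar A$ on $M$.
As $A$ is commutative, such multiplications induce zero on $\Tor^A(\C,M)$.
The other edges of the cycle give the bar differential.
The second page is therefore
\[
\Tor^A_s(\C,M)\otimes\Tor^A_t(\C,\C),
\]
which has level $s+t+1$ by lemma \ref{lem:koszul}.
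This proves the first assertion.

A labeled graph with $\ell$ vertices is fixed by the permutations which move leaves only within each vertex.
So the degree $\ell$ part of either complex is a quotient of a sum of modules $\C[S_j/(S_{j_1}\times\cdots\times S_{j_\ell})]$.
Each of these is a summand of $(\C^\ell)^{\otimes j}$, and the second assertion follows.
\end{proof}

\subsection{A graph model for cochains}\label{s:model}

Our induction will replace $V$ and $V^*$ by unrelated spaces, and will let them vary in families.
Let $B$ be a commutative $\C$-algebra.
Let $X,Y$ be bounded complexes of finite free $B$-modules, and let $\delta\in X\otimes_B Y$ be a cocycle of degree zero.

\begin{definition}
The complex $\cK(X,Y,\delta)$ is spanned by graphs, not necessarily connected, with leaves decorated $B$-linearly by $X$ and roots by $Y$.
Each edge is either \textit{solid}, of degree $0$, or \textit{dashed}, of degree $-1$.
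We take coinvariants under isomorphisms of graphs.
The differential is
\[
d_X+d_Y+d_{\mathrm v}+d_{\mathrm s}-d_{\mathrm c}.
\]
Here the new edge made by $d_{\mathrm v}$ is solid.
The operator $d_{\mathrm s}$ makes one dashed edge solid.
The operator $d_{\mathrm c}$ \textit{cuts} one dashed edge, that is, deletes it and decorates the new leaf and root by $\delta$.
\end{definition}

The five operators square to zero, anticommute and preserve the level.
For related comparisons between stable and finite rank invariant theory, see \cite{SS,FNW}.

Let $C(X,Y,\delta)$ be the span of the graphs without edges.
Define
\[
\pi\colon\cK(X,Y,\delta)\to C(X,Y,\delta)
\]
by killing each graph with a dashed edge and cutting all edges of the other graphs.
Then $\pi(d_{\mathrm s}-d_{\mathrm c})=0$, and $\pi$ is a surjective cochain map for the differential $d_X+d_Y+\pi d_{\mathrm v}$ on the target.
A subscript $m$ will denote the summand of level $m$.
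Comparison with \eqref{eq:CE} gives
\begin{equation}\label{eq:special}
C\big(V,V^*,\textstyle\sum_i e_i\otimes z_i\big)=\big(C^\bullet(L_k),d_0\big).
\end{equation}

\begin{lemma}\label{lem:model}
\begin{itemize}
\item[(1)] The map $\pi$ is a quasi-isomorphism.
\item[(2)] Quasi-isomorphisms $X\to X'$ and $Y\to Y'$ which carry $\delta$ to $\delta'$ induce a quasi-isomorphism $C(X,Y,\delta)\to C(X',Y',\delta')$.
\end{itemize}
\end{lemma}

\begin{proof}
Filter each level by the number of vertices.
This filtration is finite and removes $d_{\mathrm v}$.
Part (2) follows, since tensor and symmetric powers preserve quasi-isomorphisms between bounded complexes of free modules in characteristic zero.

For (1), the graphs without edges form a subcomplex of the associated graded of $\cK$, on which $\pi$ is an isomorphism.
Filter the quotient by the number of edges, which removes $d_{\mathrm c}$.
Each graph now contributes the coinvariants of a tensor product with one contractible factor, from dashed to solid, for each edge.
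So the quotient is acyclic.
\end{proof}

\section{Cohomology in finite dimension}\label{s:cohomology}

In this section we prove the vanishing theorem behind both main results.
From now on $X$ and $Y$ are finite-dimensional vector spaces in degree zero.
We regard $\delta\in X\otimes Y$ as a bilinear form $\delta(p,u)$ in $p\in X^*$ and $u\in Y^*$, and write $\delta(p)\in Y$ and $\delta(u)\in X$ for its contractions.
We omit $\delta$ from the notation when it is the given tensor or its image.

\begin{theorem}\label{thm:vanishing}
Let $r$ be the rank of $\delta$ and put $\nu(r)=(2r+1)/3$. Then
\[
H^q\big(C(X,Y)_m\big)=0\qquad\text{for } q<\min\{m,\nu(r)\}.
\]
\end{theorem}

For an integer $q$, the inequality $q<\nu(r)$ is the same as $r\geq 3q/2$.

The proof is an induction on $m$ in three parts.
First we recall how to bound the cohomology of a family of complexes by that of its fibers.
Next we reduce the theorem to three explicit families of smaller level.
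Finally we estimate their fibers.

\subsection{Families of complexes}

The following is a standard consequence of the theory of depth, closely related to the acyclicity lemma of Peskine and Szpiro \cite{PS}.
Say that a complex \textit{starts at} a real number $N$ if it has no cohomology in degrees less than $N$.

\begin{lemma}\label{lem:depth}
Let $F$ be a bounded complex of finite free modules over a complex polynomial ring.
Write the corresponding affine space as a finite union of locally closed subsets $Z$.
Suppose that the fiber of $F$ at each closed point of each $Z$ starts at $N-\codim Z$.
Then $F$ starts at $N$.
\end{lemma}

\begin{proof}
Let $j$ be the least degree with $H^j(F)\neq0$.
Choose a minimal prime $\mathfrak p$ of the support of $H^j(F)$, of height $c$, with residue field $\kappa$.
The local ring at $\mathfrak p$ is regular of dimension $c$.
By the Koszul resolution, $\Tor_c(H^j(F)_{\mathfrak p},\kappa)$ is the socle of $H^j(F)_{\mathfrak p}$, which is nonzero.
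It is a corner term of the spectral sequence for $F\otimes\kappa$, so $H^{j-c}(F\otimes\kappa)\neq 0$.

By semicontinuity the fiber at every closed point of $V(\mathfrak p)$ has cohomology in degree $j-c$.
The subset $Z$ containing $\mathfrak p$ contains such a point, and $\codim Z\leq c$.
Hence $j-c\geq N-\codim Z\geq N-c$.
\end{proof}

\subsection{Marking a component}

Fix $\ell\geq 1$.
For $p=(p_1,\ldots,p_\ell)\in (X^*)^\ell$ and $u\in Y^*$, introduce generators $\epsilon,\eta_i,\theta_i$ of degree $-1$, where $1\leq i\leq \ell$, with
\begin{equation}\label{eq:koszul}
d\epsilon=\delta(u),\qquad d\eta_i=\delta(p_i),\qquad d\theta_i=\delta(p_i,u).
\end{equation}
Set $X_u=X\oplus\C\epsilon$ and $Y_p=Y\oplus\C\{\eta_1,\ldots,\eta_\ell\}$.
We treat $p$ and $u$ as variables, so these become complexes over the rings $\C[p]=\Sym(X^{\oplus\ell})$ and $\C[u]=\Sym(Y)$.

The differential preserves the total polynomial degree in $u,\epsilon,\theta$.
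A superscript $\mathrm{lin}$ denotes the direct summand where this degree is one.
Define
\begin{align*}
F^{\mathrm w}_\ell&=\C[p]\otimes C(X,Y_p),\\
F^{\mathrm t}_\ell&=\big(\C[p,u]\otimes\wedge[\theta_1,\ldots,\theta_\ell]\otimes C(X_u,Y_p)\big)^{\mathrm{lin}},\\
F^{\circ}_1&=\big(\C[p,u]\otimes C(X_u,Y_p)\big)^{\mathrm{lin}}\qquad (\ell=1).
\end{align*}
In each level these are bounded complexes of finite free $\C[p]$-modules.
We call $F_1^\circ$ the \textit{family of type} $1$.
For $\ell\geq2$ we call $F_\ell^{\mathrm w}$ and $F_\ell^{\mathrm t}$ the \textit{families of type} $\ell$.

\begin{proposition}\label{prop:marking}
Let $m\geq 1$.
Suppose that for $1\leq\ell\leq m$ the families of type $\ell$ have no cohomology in degree $q-\ell$ and level $m-\ell$.
Then $H^q(C(X,Y)_m)=0$.
\end{proposition}

\begin{proof}
By lemma \ref{lem:model} we may work with $\cK_m=\cK(X,Y)_m$.
A \textit{solid component} of a graph is a connected component left after deleting the dashed edges.
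Let $\cK_m^{\mathrm{mk}}$ be the complex of graphs with one solid component marked.
If $d_{\mathrm s}$ merges the marked component with another, their union is marked.

Consider the map
\[
\cK_m\to\cK_m^{\mathrm{mk}},\qquad \Gamma\mapsto\sum_{\gamma}\lev(\gamma)\,(\Gamma,\gamma),
\]
where $\gamma$ runs over the solid components of $\Gamma$.
It is a cochain map, because $d_{\mathrm v}$ and $d_{\mathrm c}$ preserve the level of each solid component and levels add under merging.
Forgetting the mark is also a cochain map, and the composite is multiplication by $m$.
So it suffices to show $H^q(\cK_m^{\mathrm{mk}})=0$.

Filter by the level $\ell$ of the marked component.
In the graded piece $\gr_\ell$, a dashed edge between a marked and an unmarked vertex can be cut but cannot be made solid.
We may then regard the marked component as one special vertex.

Precisely, let $E$ be a complex of $S_j$-modules.
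Consider graphs with ordinary vertices of total level $m-\ell$, and one special vertex with $j$ inputs, decorated by $E$.
The special vertex has no degree beyond that of its decoration, and is never split.
All edges at it are dashed, and $d_{\mathrm s}$ does not act on them.
Denote the resulting complex by
\begin{itemize}
\item $\cN^{\mathrm w}(E)$ if the special vertex has no output;
\item $\cN^{\mathrm t}(E)$ if it has one output;
\item $\cN^{\circ}(E)$ if it has one output and is not allowed a loop.
\end{itemize}
All three are additive exact functors of $E$.

Let $\ell\geq 2$.
The graphs whose marked component is a wheel form a subcomplex of $\gr_\ell$, and we get an exact sequence
\[
0\to\bigoplus_j\cN^{\mathrm w}(\cW_\ell(j))\to\gr_\ell\to\bigoplus_j\cN^{\mathrm t}(\cT_\ell(j))\to 0 .
\]
A complex of $S_j$-modules is homotopy equivalent to its cohomology.
By theorem \ref{thm:stable}, it is enough to show that $\cN^{\mathrm w}(E)$ and $\cN^{\mathrm t}(E)$ have no cohomology in degree $q-\ell$ for $E=(\C^\ell)^{\otimes j}$.

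Let $\ell=1$. The marked component has a single vertex.
The graphs with no loop at this vertex form a subcomplex of $\gr_1$.
In the quotient the loop is dashed or solid and cannot be cut, so the quotient has an acyclic tensor factor.
The subcomplex is a sum of complexes $\cN^\circ(\C^{\otimes j})$, shifted up by one degree.
It is enough to show that these have no cohomology in degree $q-1$ before the shift.

It remains to identify the complexes for $E=(\C^\ell)^{\otimes j}$, summed over all $j\geq 0$.
A decoration by a basis vector of $E$ colors each input of the special vertex by one of $1,\ldots,\ell$.
Delete the special vertex and record what was attached to it as follows.
\begin{itemize}
\item[(i)] Its leaves, with their colors and decorations, give an element of $\C[p]$.
\item[(ii)] An edge from an ordinary vertex to an input of color $i$ becomes a root decorated by $\eta_i$.
\item[(iii)] If its output is a root, the decoration is a linear function of $u$.
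\item[(iv)] If its output is joined to an ordinary vertex, the edge becomes a leaf decorated by $\epsilon$.
\item[(v)] If its output is joined to its own input of color $i$, the loop becomes $\theta_i$.
\end{itemize}
Cutting the edges in (ii), (iv) and (v) gives the differentials \eqref{eq:koszul}, up to signs which we absorb in the generators.
Exactly one of (iii)--(v) occurs when there is an output.
We obtain the level $m-\ell$ parts of $F_\ell^{\mathrm w}$, $F_\ell^{\mathrm t}$ and $F_1^\circ$, with $\cK$ in place of $C$.
Lemma \ref{lem:model}, applied over $\C[p]$ or $\C[p,u]$, allows us to replace $\cK$ by $C$.
\end{proof}

\subsection{Estimating the fibers}

\begin{proof}[Proof of theorem \ref{thm:vanishing}]
The complex $C(X,Y)_m$ lies in nonnegative degrees, and in positive degrees if $m>0$.
This proves the theorem when $m=0$ or $r=0$.
Let $m,r\geq 1$, and assume the theorem in all smaller levels, for all $X,Y,\delta$.

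Fix $1\leq\ell\leq m$ and put
\[
N=\min\{m-\ell,\ \nu(r)-\ell\}.
\]
All complexes below are taken in level $m-\ell$.
By proposition \ref{prop:marking}, it suffices to show that the families of type $\ell$ start at $N$.

We record two facts. Since $r\geq 1$, we have $\nu(r)\leq r$, and so
\begin{equation}\label{eq:N}
N\leq r-\ell .
\end{equation}
If $X',Y'$ are quotients of $X,Y$ on which $\delta$ has rank at least $r-c$, the inductive hypothesis gives
\begin{equation}\label{eq:ind}
C(X',Y')\ \text{ starts at }\ \min\{m-\ell,\ \nu(r)-2c/3\}.
\end{equation}

\textit{Step 1: the variables $p$.}
We apply lemma \ref{lem:depth} over $\C[p]$.
Let $Z$ be the locus where $\delta(p_1),\ldots,\delta(p_\ell)$ are linearly dependent.
These vectors range freely over a space of dimension $r$, so $\codim Z\geq r-\ell+1$.

A vertex in $C(X_u,Y_p)$ has at most one leaf $\epsilon$, since $\epsilon$ is odd.
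With its decorations it has nonnegative degree, unless it carries both $\epsilon$ and some $\eta_i$, when it has degree $-1$.
A monomial in any of our three families contains at most one factor $\epsilon$ or $\theta_i$ in all.
The families therefore lie in degrees at least $-1$.
By \eqref{eq:N}, $N-\codim Z\leq -1$.
So the hypothesis of lemma \ref{lem:depth} holds on $Z$.

It remains to show that the fiber at each $p\notin Z$ starts at $N$.
Fix such a point and put
\[
Y'=Y/\langle\delta(p_1),\ldots,\delta(p_\ell)\rangle .
\]
The projection $Y_p\to Y'$ is a quasi-isomorphism, so by lemma \ref{lem:model} we may replace $Y_p$ by $Y'$.
The image of $\delta$ in $X\otimes Y'$ has rank $r-\ell$.

The fiber of $F^{\mathrm w}_\ell$ is now $C(X,Y')$.
It starts at $N$ by \eqref{eq:ind} with $c=\ell$.
The other two families need a second application of lemma \ref{lem:depth}.

\textit{Step 2: the family $F_\ell^{\mathrm t}$, for $\ell\geq 2$.}
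The elements $d\theta_i$ are independent linear functions of $u$, and they cut out the subspace $(Y')^*\subset Y^*$.
Hence the fiber of $F_\ell^{\mathrm t}$ at $p$ is quasi-isomorphic to a direct summand of
\[
\Sym(Y')\otimes C(X_u,Y'),\qquad u\in (Y')^* .
\]
This is a bounded complex of finite free $\Sym(Y')$-modules in nonnegative degrees.

The locus $\delta(u)=0$ has codimension $r-\ell\geq N$, so it imposes no condition in lemma \ref{lem:depth}.
If $\delta(u)\neq 0$, the fiber is quasi-isomorphic to $C(X/\langle\delta(u)\rangle,Y')$, where the rank is at least $r-\ell-1$.
Because $\ell\geq 2$, we have
\[
2(\ell+1)/3\leq\ell .
\]
By \eqref{eq:ind} this fiber starts at $N$.
So the whole complex starts at $N$, and so does its summand.

\textit{Step 3: the family $F_1^\circ$.}
The fiber at $p$ is quasi-isomorphic to a direct summand of
\[
\C[u]\otimes C(X_u,Y'),\qquad u\in Y^*,
\]
which again lies in nonnegative degrees.
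Divide $Y^*$ into three parts.
\begin{itemize}
\item[(a)] The locus $\delta(u)=0$ has codimension $r\geq N$, and imposes no condition.
\item[(b)] The locus where $\delta(u)\neq0$ and $\delta(p,u)=0$ has codimension at least one.
The fiber there is quasi-isomorphic to $C(X/\langle\delta(u)\rangle,Y')$, with rank at least $r-2$.
By \eqref{eq:ind} with $c=2$ it starts at $N-1$.
\item[(c)] If $\delta(p,u)\neq0$, the fiber has the same form.
Now the bilinear form $\delta$ is the direct sum of its restrictions to $\C p\times\C u$ and to $\delta(u)^\perp\times\delta(p)^\perp$.
The rank is therefore $r-1$.
By \eqref{eq:ind} with $c=1$ the fiber starts at $N$.
\end{itemize}
Lemma \ref{lem:depth} shows that the complex starts at $N$.
This completes the induction.
\end{proof}

\section{Characters and presentations}\label{s:char}

We now return to the full differential \eqref{eq:d01} and prove the theorems of the introduction.
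We then spell out what they say in low degrees.

\subsection{Proofs of the main theorems}

Assume $n\geq 3q/2$.
By \eqref{eq:special} and theorem \ref{thm:vanishing} with $r=n$,
\begin{equation}\label{eq:pure}
H^j\big(C^\bullet(L_k)_m,d_0\big)=0\qquad\text{for } j\leq q \text{ and } m>j .
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:A}]
Let $c$ be a $d$-cocycle of degree $q$, and let $c_m$ be its component of highest level.
Then $d_0c_m=0$.
If $m>q$, then \eqref{eq:pure} gives $c_m=d_0b$ with $b$ of level $m$, and $c-db$ has smaller highest level.
After finitely many steps $c$ has level $q$.
This proves surjectivity.

Suppose that $c$ has degree and level $q$, and that $c=db$.
If the highest level $m$ of $b$ exceeds $q$, then $d_0b_m=0$.
By \eqref{eq:pure} in degree $q-1$, we can lower this level by subtracting a coboundary from $b$.
So we may assume that $b$ has components only in levels $q-1$ and $q$.
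The first is closed, and taking level $q$ in $c=db$ gives $c=d_0b_q$.
Thus $c$ lies in the ideal generated by $\operatorname{im}\beta^*$.
This proves injectivity.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
The complex $(C^\bullet(L_k)_q,d_0)$ is finite-dimensional and lies in degrees at most $q$.
By \eqref{eq:pure} its only cohomology is $R^q_k(n)$, in degree $q$.
By theorem \ref{thm:A} this is $H^q(L_k)$.
So the character of $H^q(L_k)^*$ is $(-1)^q$ times the equivariant Euler characteristic of the level $q$ part of $\wedge^\bullet L_k^{poly}$.
The field $z^\alpha\partial_i$ has level $\lfloor(|\alpha|-1)/k\rfloor$, so that Euler characteristic is the coefficient of $t^q$ in the stated product.
\end{proof}

Every generator of $R_k(n)$ vanishes on $L_{2k}$, which gives the following.

\begin{corollary}
The restriction map $H^q(L_k(n))\to H^q(L_{2k}(n))$ is zero for $0<q\leq 2n/3$.
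\end{corollary}

\subsection{Low degrees}

Put
\[
g_s=\dim L_{sk}/L_{(s+1)k}=n\left[\binom{n+(s+1)k}{n}-\binom{n+sk}{n}\right].
\]
By theorem \ref{thm:B}, for $n\geq 3q/2$ the Betti number $b_q$ of $L_k(n)$ is the coefficient of $(-t)^q$ in $\prod_{s\geq 1}(1-t^s)^{g_s}$.
It is a polynomial in $k$ of degree $nq$.
The first three are
\begin{align*}
b_1&=g_1 && (n\geq 2),\\
b_2&=\binom{g_1}{2}-g_2 && (n\geq 3),\\
b_3&=\binom{g_1}{3}-g_1g_2+g_3 && (n\geq 5).
\end{align*}

\begin{corollary}
Let $n\geq 3$ and $k\geq 1$.
The Lie algebra $L_k^{poly}(n)$ is minimally generated by $W_k\oplus\cdots\oplus W_{2k-1}$.
It has a minimal system of $\binom{g_1}{2}-g_2$ defining relations, of weights between $2k$ and $4k-2$.
Each relation is a sum of quadratic and cubic terms, and the quadratic parts form a basis of $\ker\beta$.
\end{corollary}

\begin{proof}
For a positively graded Lie algebra, $H_1$ and $H_2$ are the spaces of minimal generators and minimal relations, see \cite{FuksBook}.
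The natural map $H_2\to\wedge^2H_1$ takes a relation to its quadratic part.
The dual of theorem \ref{thm:A} for $q=1,2$ says that $H_1=L_k/L_{2k}$ and that this map is an isomorphism onto $\ker\beta$.
The weights in $\ker\beta$ lie between $2k$ and $4k-2$.
A bracket of four or more generators has weight at least $4k$, so none can occur.
\end{proof}

For example, $L_2^{poly}(3)$ has $30$ generators of weight two and $45$ of weight three.
It has $372$ relations of weight four, $1266$ of weight five and $990$ of weight six.

\end{document}
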